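# A short proof of the effective Shannon–McMillan–Breiman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a computable ergodic shift-invariant measure on $\{0,1\}^{\mathbb N}$. We give a short, self-contained proof that the effective dimension and the strong effective dimension of every Martin-Löf $\mu$-random sequence equal the entropy of $\mu$. The proof works directly with prefix complexity, which is subadditive up to a constant and upper semicomputable. It uses no conditional probabilities, martingales or upcrossing inequalities, and it assumes no pointwise ergodic theorem, classical or effective.

## 1. Introduction

Let $T$ be the shift on $\Omega=\{0,1\}^{\mathbb N}$. Write $x{\restriction}n$ for the prefix of $x$ of length $n$, $[w]$ for the cylinder of a word $w$, and $K$ for prefix complexity. Logarithms are binary. The entropy of a shift-invariant probability measure $\mu$ is
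$$h(\mu)=\lim_n \frac{H_n}{n},\qquad H_n=-\sum_{|w|=n}\mu[w]\log\mu[w].$$

We reprove the main theorem of Hoyrup [8].

**Theorem 1.** *Let $\mu$ be a computable, shift-invariant, ergodic probability measure on $\Omega$. For every Martin-Löf $\mu$-random $x$,*
$$\lim_{n\to\infty}\frac{K(x{\restriction}n)}{n}=\lim_{n\to\infty}\frac{-\log\mu[x{\restriction}n]}{n}=h(\mu).$$

Ergodicity is assumed in the abstract and introduction of [8], but the word is missing from Theorem 4.1 of the arXiv version. It cannot be dropped. The average of the uniform measure and the point mass at $000\ldots$ has entropy $1/2$, and $000\ldots$ is random for it.

### Previous proofs

V'yugin [14] proved Theorem 1 with $\limsup$ in place of $\lim$. Two routes to the full statement are known.

The first makes Breiman's classical proof effective. Hoyrup [8] expands $-\log\mu[x{\restriction}n]$ in terms of the functions $f_k(x)=-\log\mu[x_0\mid x_1\ldots x_k]$ and uses:

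1. a Kučera-type recurrence theorem for ergodic measures [2, 3];
2. Birkhoff's theorem and its effective versions for computable, semicomputable and dominated $\Delta^0_2$ functions;
3. the effective martingale convergence theorem;
4. the integrability of $\sup_k f_k$;
5. Breiman's argument for ergodic averages of a varying function.

Dębowski and Steifer [5] streamline this route. They still use the effective Birkhoff theorem for semicomputable functions, which rests on item 1, together with items 3–5.

The second route is Hochman's upcrossing inequality [7], proved by a multi-scale covering argument. It also gives fluctuation bounds for all stationary measures, which we do not recover.

### What is new

We remove items 2–5, and we prove the form of item 1 that we need. In place of the removed items we use one induction on the length of a word and one decomposition into blocks. The argument proves the following more general statement, an effective version of Kingman's theorem [10] for functions of words.

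Call $F:\{0,1\}^*\to\mathbb R$ *subadditive* if it vanishes on the empty word and $F(uv)\le F(u)+F(v)$ for all $u,v$. Let $a_n=\int F(y{\restriction}n)\,d\mu(y)$. Invariance gives $a_{m+n}\le a_m+a_n$, so we may define
$$\gamma(F)=\lim_n\frac{a_n}{n}=\inf_{n\ge1}\frac{a_n}{n}\in[-\infty,\infty).$$
As usual, $F$ is *upper semicomputable* if the set of pairs $(w,q)$ with $q\in\mathbb Q$ and $F(w)<q$ is computably enumerable.

**Theorem 2.** *Let $\mu$ be as in Theorem 1, and let $F$ be subadditive and upper semicomputable. Then $F(x{\restriction}n)/n\to\gamma(F)$ for every Martin-Löf $\mu$-random $x$.*

To my knowledge, Theorem 2 and this route to Theorem 1 are new. For computable $F$, convergence also follows from [7, Theorem 1.2]. That argument does not apply directly to a function such as $K$, because its upcrossing events need not be effectively open.

The individual techniques are known.

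- Lemma 3 says that "heavy" points have positive measure; see Bochi [4]. Its proof is a parsing argument of the kind used by Steele [13] and Karlsson [9].
- Lemma 4 is a version of Kučera's theorem [11] in which prefixes are added rather than deleted. It appears for the uniform measure in [2, §2.2], and our proof adapts the averaging argument of [2, §3.1].
- Passing from a closed set of positive measure to all random points is the method used for Birkhoff's theorem in [2, 6].
- Deducing the upper bound from the lower bound follows Avila and Bochi [1].

## 2. Standard facts

Fix $\mu$ as in Theorem 1. An open set is *effectively open* if it is a computably enumerable union of cylinders. These cylinders can be made disjoint, uniformly in the enumeration. The complement of such a set is *effectively closed*.

A sequence is Martin-Löf $\mu$-random, or simply *random*, if it lies outside $\bigcap_j W_j$ whenever the sets $W_j$ are uniformly effectively open and $\mu(W_j)\le r^j$ for some fixed $r<1$.

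We use three textbook facts about complexity [12].

**(K1)** $K$ is upper semicomputable, $\sum_w2^{-K(w)}\le1$, and $K(uv)\le K(u)+K(v)+c$ for a constant $c$.

**(K2)** $K(w)\le-\log\mu[w]+2\log|w|+O(1)$ for nonempty $w$. This is the coding theorem applied to the computable summable weights $\mu[w]/|w|^2$.

**(K3)** A sequence $x$ is random if and only if $K(x{\restriction}n)\ge-\log\mu[x{\restriction}n]-O(1)$. This is the Levin–Schnorr criterion, which [8] takes as the definition. In particular, every prefix of a random sequence has positive measure.

Ergodicity enters only through the following fact. For a word $w$, put $A_N^w=\frac1N\sum_{k<N}\mathbf 1_{T^{-k}[w]}$. Then
$$\big\|A_N^w-\mu[w]\big\|_{L^1(\mu)}\longrightarrow0\qquad(N\to\infty).\tag{E}$$

To see this, let $c_k=\mu([w]\cap T^{-k}[w])-\mu[w]^2$. The Cesàro form of the definition of ergodicity [8, §2] gives $\sum_{k<n}c_k=o(n)$. Hence
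$$N^2\big\|A_N^w-\mu[w]\big\|_2^2=\sum_{i,j<N}c_{|i-j|}=2\sum_{n=1}^N\sum_{k<n}c_k-Nc_0=o(N^2).$$
Remark 1 shows how to start instead from the definition by invariant sets.

## 3. The proof

**Lemma 3.** *If $F$ is subadditive and $s<\gamma(F)$, then the set*
$$P=\{y\in\Omega: F(y{\restriction}n)\ge sn\text{ for all }n\}$$
*has positive measure.*

*Proof.* Call a nonempty word *heavy* if each of its prefixes $v$, including the word itself, satisfies $F(v)\ge s|v|$. Let $b(w)$ be the number of heavy suffixes of $w$, where $w$ counts as a suffix of itself. Put $C=\max(F(0),F(1))-s$, so that $C\ge a_1-s>0$. We claim that
$$F(w)\le s|w|+C\,b(w).\tag{1}$$

This holds for the empty word. Split a nonempty word as $w=vw'$, with $v$ nonempty, as follows.

- If $w$ is not heavy, choose a prefix $v$ with $F(v)<s|v|$. Here $b(w')\le b(w)$.
- If $w$ is heavy, let $v$ be its first letter. Here $F(v)\le s+C$ and $b(w')=b(w)-1$.

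In both cases, (1) follows by induction from $F(w)\le F(v)+F(w')$.

Now put $w=y{\restriction}n$ in (1) and integrate. By invariance, the suffix of length $j$ is heavy with probability $p_j=\mu\{y:y{\restriction}j\text{ is heavy}\}$. Thus
$$\gamma(F)\le\frac{a_n}{n}\le s+C\,\frac{p_1+\dots+p_n}{n}.$$
Since $p_j$ decreases to $\mu(P)$, we get $\mu(P)\ge(\gamma(F)-s)/C>0$. ∎

**Lemma 4.** *If $P$ is effectively closed, $\mu(P)>0$ and $x$ is random, then $ux\in P$ for some word $u$.*

*Proof.* Let $U=\Omega\setminus P$, and suppose that $ux\in U$ for every word $u$. Fix a rational $\delta>0$ with $\mu(U)\le1-2\delta$.

Given a word $w$, search for an $N\ge 1$ such that
$$\big\|A_N^w-\mu[w]\big\|_1<\delta\,\mu[w].$$
Both sides are computable from $w$ and $N$, since $A_N^w$ depends on finitely many letters. By (E), the search succeeds whenever $\mu[w]>0$. If it returns $N$, put
$$V_w=\{y\in[w]: uy\in U\text{ for all words }u\text{ with }|u|<N\}.$$
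If it never returns, put $V_w=\varnothing$.

The sets $V_w$ are uniformly effectively open: enumerate nothing until $N$ is found, then enumerate a finite intersection of effectively open sets. Moreover, $x\in V_w$ whenever $w$ is a prefix of $x$.

When $N$ is found, $T^{-k}V_w\subseteq U\cap T^{-k}[w]$ for every $k<N$. Therefore
$$\mu(V_w)=\frac1N\sum_{k<N}\mu(T^{-k}V_w)\le\int_UA_N^w\,d\mu\le\mu(U)\,\mu[w]+\delta\,\mu[w].$$
So $\mu(V_w)\le(1-\delta)\mu[w]$ for every $w$.

Start with $W_0=\Omega$. Given $W_j$, enumerate it as a disjoint union of cylinders $[w]$, and let $W_{j+1}$ be the union of the corresponding sets $V_w$. The sets $W_j$ are uniformly effectively open, they all contain $x$, and $\mu(W_j)\le(1-\delta)^j$. This contradicts the randomness of $x$. ∎

**Proof of Theorem 2.** Let $x$ be random.

*Lower bound.* Let $s<\gamma(F)$ be rational. The set $P$ of Lemma 3 is effectively closed, because $F$ is upper semicomputable. By Lemma 4 there is a word $u$ with $ux\in P$. Then, for every $n$,
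$$s(|u|+n)\le F\big(u\,(x{\restriction}n)\big)\le F(u)+F(x{\restriction}n).$$
Since $s$ was arbitrary,
$$\liminf_n\frac{F(x{\restriction}n)}{n}\ge\gamma(F).\tag{2}$$
This also holds, trivially, when $\gamma(F)=-\infty$.

*Upper bound.* Fix $m\ge1$. For a word $v$ of length $m$, let $\#_v(w)$ be the number of occurrences of $v$ in $w$, with overlaps allowed. The function $-\#_v$ is computable and subadditive, and $\gamma(-\#_v)=-\mu[v]$ by invariance. Applying (2) to it gives
$$\limsup_n\frac{\#_v(x{\restriction}n)}{n}\le\mu[v].$$
The sum of these $2^m$ frequencies tends to $1=\sum_{|v|=m}\mu[v]$. Hence $\#_v(x{\restriction}n)/n\to\mu[v]$ for each $v$.

For each $i\in\{0,\dots,m-1\}$, cut $x{\restriction}n$ at the positions congruent to $i$ modulo $m$. This produces blocks of length $m$ and at most two shorter end pieces. Every occurrence of a word of length $m$ is a block in exactly one of these $m$ decompositions. Applying subadditivity to each decomposition and adding, we get
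$$m\,F(x{\restriction}n)\le\sum_{|v|=m}\#_v(x{\restriction}n)\,F(v)+O(1),$$
where the constant does not depend on $n$. Consequently
$$\limsup_n\frac{F(x{\restriction}n)}{n}\le\frac1m\sum_{|v|=m}\mu[v]\,F(v)=\frac{a_m}{m}.$$
Taking the infimum over $m$ completes the proof. ∎

**Proof of Theorem 1.** Let $F(w)=K(w)+c$ for nonempty $w$, and let $F$ vanish on the empty word. By (K1), $F$ is subadditive and upper semicomputable. We also have Shannon's coding bounds
$$H_n\le\sum_{|w|=n}\mu[w]\,K(w)\le H_n+O(\log n).$$
The right inequality follows from (K2). The left one follows from Jensen's inequality and (K1): summing over the words of length $n$ and positive measure,
$$\sum_w\mu[w]\log\frac{2^{-K(w)}}{\mu[w]}\le\log\sum_w2^{-K(w)}\le0.$$

Thus $\gamma(F)=h(\mu)$, and Theorem 2 gives $K(x{\restriction}n)/n\to h(\mu)$ for every random $x$. By (K2) and (K3),
$$-\log\mu[x{\restriction}n]=K(x{\restriction}n)+O(\log n),$$
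so $-\frac1n\log\mu[x{\restriction}n]$ has the same limit. ∎

## 4. Remarks

**Remark 1 (the other definition of ergodicity).** Suppose we know only that sets invariant up to null sets have measure $0$ or $1$. Then (E) follows from Lemma 3, whose proof uses neither ergodicity nor computability.

Indeed, let $F$ be subadditive and $s<\gamma(F)$. The set $G=\{y:\liminf_n F(y{\restriction}n)/n\ge s\}$ contains $P$, and $G\subseteq T^{-1}G$ by subadditivity. So $G$ has positive measure and is invariant up to a null set, which gives $\mu(G)=1$. Hence (2) holds almost everywhere. Applying this to the functions $-\#_v$, as above, shows that $\#_v(y{\restriction}n)/n\to\mu[v]$ almost everywhere. Bounded convergence then gives (E). Thus no ergodic theorem has to be quoted under either definition.

**Remark 2 (the classical theorem).** The classical Shannon–McMillan–Breiman theorem was not used, and it follows from the proof. Every ergodic measure on $\Omega$ is computable relative to some oracle. The whole argument relativizes to that oracle, and almost every sequence is random relative to it.
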